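\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand\oo{\mathcal O}
\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}
\newcommand\cN{\mathcal N}
\newcommand\cH{\mathcal H}
\newcommand\PP{\mathbb P}
\newcommand\Pic{\mathrm{Pic}}
\DeclareMathOperator{\Res}{Res}

\title[The excess dimension of Quot schemes]{The excess dimension of Quot schemes on an arbitrary curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a Brill-Noether theorem for subsheaves of an arbitrary vector bundle on an arbitrary smooth complex curve. Apart from complete families of subbundles, the excess of the dimension of the Quot scheme over the expected one drops at each step in the degree until it vanishes. This improves the bound of Popa and Roth, and gives an explicit degree from which the dimension is the expected one. In rank $2$ it determines the dimension of every Quot scheme, that is, of every Hilbert scheme of unisecant curves on a ruled surface.
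\end{abstract}
\maketitle

\section{Introduction}
Let $E$ be a vector bundle of rank $n$ and degree $e$ on a smooth irreducible complex projective curve $C$ of genus $g$, and fix $0<r<n$. The Quot scheme $Q_d=Q^r_d(E)$ parametrizes the subsheaves $S\subset E$ of rank $r$ and degree $-d$. Its expected dimension is
$$
\rho(d):=\chi(S^\vee\otimes E/S)=nd+re-r(n-r)(g-1).
$$
For $r=1$ it maps, with projective spaces as fibers, onto the twisted Brill-Noether locus
$$
W_d(E):=\{A\in\Pic^d(C)\,\vert\,h^0(E\otimes A)>0\}.
$$
Let $d_0$ be the least integer such that $Q_{d_0}\neq\emptyset$. The number $s_r(E):=re+nd_0$ is the $r$-th Segre invariant of $E$, and it is at most $r(n-r)g$ by a theorem of Mukai and Sakai \cite{MS}.

If $E$ is general, every non-empty $Q_d$ has dimension $\rho(d)$ (cf. \cite{RT} and \cite[Ex. 5.4]{PR}). This is the counterpart of the Brill-Noether Theorem. As in the classical theory, the problem is to control its failure when nothing is assumed to be general. Our starting point is the paper \cite{LC}, where Lelli-Chiesa studies the corresponding failure of the Gieseker-Petri Theorem by comparing linear series of neighboring types. We make such a comparison for the \emph{excess} $\dim Q_d-\rho(d)$, and show that it is always inherited from a strictly larger excess in the previous degree, unless $\dim Q_d\leq r(n-r)$.

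\begin{thm}\label{main}
For every curve $C$ and every vector bundle $E$, the following hold:
\begin{itemize}
\item[(i)] if $d>d_0$ and $\dim Q_d>\rho(d)$, then
$$\dim Q_d\leq\max\{\dim Q_{d-1}+n-1,\ r(n-r)\};$$
\item[(ii)] for all $d\geq d_0$ one has
$$\dim Q_d\leq\max\{\rho(d),\ r(n-r)+(n-1)(d-d_0)\};$$
\item[(iii)] if $d-d_0\geq r(n-r)g-s_r(E)$, then $Q_d$ is a local complete intersection of pure dimension $\rho(d)$. If the inequality is strict, subbundles are dense in $Q_d$.
\end{itemize}
\end{thm}

Thus the number of degrees in which the dimension is not the expected one is at most the defect of $E$ in the Mukai-Sakai inequality. The coefficient $n-1$ is optimal for all $n$ and $r$ (cf. Remark \ref{sharp}). In rank $2$ we obtain a complete answer.

\begin{thm}\label{two}
Let $E$ be any rank $2$ vector bundle on $C$. Set $s:=s_1(E)$, and let $\epsilon$ be $0$ or $1$ according to whether $E$ has finitely or infinitely many line subbundles of maximal degree. Then, for all $j\geq0$,
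$$
\dim Q_{d_0+j}=\max\{j+\epsilon,\ s+2j+1-g\}.
$$
\end{thm}

Here $Q_{d_0+j}$ parametrizes the effective divisors on the ruled surface $\PP(E)$ that meet a fiber once and have self-intersection $\sigma=s+2j$. So this family is larger than expected precisely when $s\leq\sigma<2g-2+2\epsilon-s$. In that range, no family is larger than the one obtained by adding fibers to the minimal sections. In Section \ref{rank2} we deduce the dimension of all the loci $W_d(E)$ in rank $2$, of all the fibers of the Abel-Prym maps of any double cover, and of the families of secant spaces to a linearly normal curve through any given point.

Let us compare these statements with earlier work. The bound $\dim Q_{d_0}\leq r(n-r)$ is in \cite{MS}; for maximal subbundles in rank $2$ see \cite{Ma,LN}, and for unisecant curves on general ruled surfaces see \cite{Gh}. The closest result to ours is due to Popa and Roth \cite{PR}. Improving on \cite{Po}, they proved that
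\begin{equation}\label{poparoth}
\dim Q_d\leq r(n-r)+n(d-d_0)
\end{equation}
for every $E$. The right hand side of \eqref{poparoth} grows at the same rate as $\rho(d)$, so this inequality bounds the excess by $r(n-r)g-s_r(E)$ but does not make it decrease. By a different argument, they also proved that $Q_d$ is irreducible and generically smooth of dimension $\rho(d)$ for $d\gg0$. For linear series, the analogue of \eqref{poparoth} is the inequality of Fulton, Harris and Lazarsfeld \cite{FHL}, while Theorem \ref{two} has the shape of the linear growth condition of Aprodu \cite{Ap}.

A dimension count shows that, when subbundles moving in an $m$-dimensional family degenerate, they produce a family of dimension at least $m-n$ in $Q_{d-1}$. The difficulty lies in the case of equality. The schemes involved may be everywhere non-reduced, so tangent spaces give little information. In Section \ref{components} we reduce Theorems \ref{main} and \ref{two} to the following statement.

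\begin{thm}\label{key}
Let $Z\subset Q_d$ be an irreducible closed subvariety of dimension $m$ containing a subsheaf which is not a subbundle. Then $\dim Q_{d-1}\geq m-n$, and equality forces $m=\rho(d)$.
\end{thm}

The proof, given in Section \ref{excess}, is global and uses no deformation theory. If equality holds, then along the boundary of $Z$ the point of degeneration sweeps out the whole curve $C$, independently of the subsheaf in $Q_{d-1}$. We exhibit a cohomology class whose integral over this boundary vanishes when computed from $Q_d$, and is a non-zero multiple of $m-\rho(d)$ when computed from $Q_{d-1}$. The Hecke correspondence relating the two computations is recalled in Section \ref{hecke}. Its use on the cohomology of Quot schemes is well established (cf. \cite{MN}), and our identity resembles the Virasoro constraint $L_0$, which records the dimension of a virtual class (cf. \cite{BLM}). The new point is that the identity holds for the fundamental class of $Z$, and therefore constrains its actual dimension.

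We do not obtain new results on the classical loci $W^r_d(C)$ or on the Gieseker-Petri locus. When $E$ is trivial, the families of degenerate maps to projective space hide the linear series. If one divides by the automorphisms of $E$ in order to discard them, an additional Chern class enters the identity, and we have not been able to control it.

\section{Components of Quot schemes}\label{components}
We collect some standard facts.

\begin{prop}\label{basic}
The following hold:
\begin{itemize}
\item[(i)] $Q_d$ is projective, and it is non-empty for all $d\geq d_0$;
\item[(ii)] every irreducible component of $Q_d$ has dimension at least $\rho(d)$, and $Q_d$ is a local complete intersection if $\dim Q_d=\rho(d)$;
\item[(iii)] if all the points of a closed subvariety $Z\subset Q_d$ are subbundles, then $\dim Z\leq r(n-r)$. In particular, $\dim Q_{d_0}\leq r(n-r)$.
\end{itemize}
\end{prop}
\begin{proof}
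Projectivity is Grothendieck's theorem, and one passes from $Q_d$ to $Q_{d+1}$ by taking a subsheaf of colength one. Item (ii) is \cite[Prop. 2.2.8]{HL}.

For (iii) we follow \cite{MS}. The universal subbundle gives a morphism from $Z\times C$ to the Grassmann bundle $G(r,E)$. Suppose that it contracts $B\times\{x\}$ for some irreducible complete curve $B\subset Z$ and some $x\in C$. By the Rigidity Lemma it contracts $B\times\{y\}$ for all $y\in C$, so all the points of $B$ are the same subbundle, which is absurd. Hence $Z\to G(r,E_x)$ is finite. Finally, a subsheaf of maximal degree is saturated, so this applies to all the components of $Q_{d_0}$.
\end{proof}

We now derive the first two theorems from Theorem \ref{key}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $Z$ be a component of $Q_d$ of maximal dimension $m$, and assume $m>\rho(d)$. If $Z$ consists of subbundles, then $m\leq r(n-r)$ by Proposition \ref{basic}(iii). Otherwise, Theorem \ref{key} gives $\dim Q_{d-1}\geq m-n+1$. This proves (i).

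We prove (ii) by induction on $d$, the case $d=d_0$ being Proposition \ref{basic}(iii). We may assume that $\dim Q_d$ exceeds both $\rho(d)$ and $r(n-r)$. Then (i) yields
$$
\dim Q_{d-1}\geq\dim Q_d-n+1>\rho(d-1).
$$
By induction $\dim Q_{d-1}\leq r(n-r)+(n-1)(d-1-d_0)$, and (ii) follows.

As for (iii), note that
$$
\rho(d)-r(n-r)-(n-1)(d-d_0)=(d-d_0)-\big(r(n-r)g-s_r(E)\big).
$$
So the first assertion follows from (ii) and Proposition \ref{basic}(ii). If the inequality is strict, then also $\dim Q_{d-1}=\rho(d-1)$. A point of $Q_d$ which is not a subbundle has colength one in some point of $Q_{d-1}$, and the colength one subsheaves of a rank $r$ bundle form an $r$-dimensional family. Such points therefore fill a locus of dimension at most $\rho(d-1)+r<\rho(d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Proposition \ref{basic} gives $\dim Q_{d_0}=\epsilon$ and
$$\dim Q_{d_0+j}\geq\rho(d_0+j)=s+2j+1-g.$$
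In particular the statement holds for $j=0$. Let $C_j$ be the $j$-th symmetric product of $C$. The morphism $Q_{d_0}\times C_j\to Q_{d_0+j}$ sending $(S,D)$ to $S(-D)$ is injective, because $S$ is the saturation of $S(-D)$. Thus $\dim Q_{d_0+j}\geq j+\epsilon$.

Now let $j>0$ and suppose $\dim Q_{d_0+j}>\rho(d_0+j)$. Since $r(n-r)=1$, Theorem \ref{main}(i) gives $\dim Q_{d_0+j}\leq\dim Q_{d_0+j-1}+1$. Then $Q_{d_0+j-1}$ is also larger than expected, so by induction its dimension is $j-1+\epsilon$. We conclude that $\dim Q_{d_0+j}\leq j+\epsilon$.
\end{proof}

\begin{rem}\label{sharp}
The coefficient $n-1$ in Theorem \ref{main} cannot be lowered. Fix a bundle $E'$ of rank $n-1$ and an integer $d_1$, and let $E=E'\oplus M$ with $M$ a line bundle of very negative degree. For $d\leq d_1$ one has $\rho(d)<0$, and every point of $Q^r_d(E)$ is contained in $E'$. For large $d$ the dimension of $Q^r_d(E')$ increases by exactly $n-1$ at each step. This follows from Theorem \ref{main}(iii) if $r<n-1$, while for $r=n-1$ one is dealing with torsion quotients of $E'$. Hence equality holds in Theorem \ref{main}(i) on arbitrarily long intervals.

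By Theorem \ref{two}, the threshold in Theorem \ref{main}(iii) is exact for all rank $2$ bundles with $\epsilon=1$.
\end{rem}

\section{Hecke modifications}\label{hecke}
We use singular cohomology with rational coefficients. For a projective scheme $T$, we write $\pi:T\times C\to T$ for the projection and $\pi_*$ for integration along its fibers. We denote by $\eta$ the class of a point of $C$, as well as its pull-backs, and we set
$$
t:=c_1(T_C)=(2-2g)\eta.
$$
Let $N$ be the operator on $H^*(T\times C)$ that multiplies the K\"unneth summand $H^*(T)\otimes H^i(C)$ by $i/2$. It is a derivation, it commutes with pull-back along maps $T'\to T$, and for every class $\gamma$ it satisfies
\begin{equation}\label{N}
\pi_*(N\gamma)=\pi_*\gamma,\qquad \eta\cdot N\gamma=0,\qquad N\eta=\eta.
\end{equation}

We will work with polynomials $G(w)$ whose coefficients are even cohomology classes. We write $G'$ for the derivative in $w$, and $\dot G$ for the polynomial obtained by applying $N$ to the coefficients. If $c$ is monic, $\Res (G/c)$ denotes the coefficient of $w^{-1}$ in the expansion of $G/c$ at infinity.

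\begin{lem}\label{residues}
Let $\cS$ be a rank $r$ vector bundle on $T\times C$. Set $c(w):=\sum_i c_i(\cS)w^{r-i}$ and $p_i:=i!\,\mathrm{ch}_i(\cS^\vee)$. Then
\begin{equation}\label{res}
\Res\frac{w^ic'}{c}=p_i,\qquad \Res\frac{w^i\dot c}{c}=-\frac{Np_{i+1}}{i+1},\qquad\Res\frac{wc''}{c}=r(r-1).
\end{equation}
Moreover, every polynomial $\Phi$ satisfies
\begin{equation}\label{parts}
\pi_*\Res\frac{(\Phi-\dot\Phi)c'+\Phi'\dot c}{c}=0.
\end{equation}
\end{lem}
\begin{proof}
The roots of $c$ are the Chern roots of $\cS^\vee$, so
$$\log(c/w^r)=-\sum_{i\geq1}p_iw^{-i}/i.$$
Applying $\partial/\partial w$ and $N$ gives the first two formulas. The third one is read off from the leading coefficients. By linearity, it is enough to check \eqref{parts} for $\Phi=\gamma w^i$. In this case the residue equals
$$
\gamma p_i-(N\gamma)p_i-\gamma Np_i=(1-N)(\gamma p_i),
$$
which is killed by $\pi_*$ in view of \eqref{N}.
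\end{proof}

From now on $d>d_0$. Let $\cS$ and $\cT$ be the universal subsheaves on $Q_d\times C$ and on $Q_{d-1}\times C$; both are locally free of rank $r$. We keep the notation $c(w)$ and $p_i$ for $\cS$, and we denote by $b(w)$ and $q_i$ the corresponding objects for $\cT$. Note that $\pi_*q_1=d-1$. For an integer $A$, define
$$
\lambda:=\pi_*\Big(A\eta p_1-\frac{p_2}2\Big)\in H^2(Q_d),\qquad
\mu:=\pi_*\Big(A\eta q_1-\frac{q_2}2\Big)\in H^2(Q_{d-1}).
$$

\begin{rem}\label{ample}
Let $M$ be a line bundle of degree $A+g-1\gg0$ on $C$. By Grothendieck-Riemann-Roch,
$$\mu=-c_1\big(R\pi_*(\cT\otimes M)\big)=c_1\big(\pi_*((E/\cT)\otimes M)\big).$$
When $M$ is a high power of an ample line bundle, this is the hyperplane class of Grothendieck's embedding of $Q_{d-1}$ (cf. \cite[Prop. 2.2.5]{HL}). We fix $A$ so that $\mu$ is ample.
\end{rem}

Let $\beta:\cH\to Q_{d-1}\times C$ be the projective bundle of rank one quotients of $\cT$, with tautological quotient $\cN$, and put $v:=-c_1(\cN)$. The points of $\cH$ are the chains $S\subset T\subset E$ such that $[T]\in Q_{d-1}$ and $T/S$ has length one. The support of $T/S$ gives the morphism $x:\cH\to C$, and on $\cH$ the classes $\eta$ and $t$ are pulled back by $x$.

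Let $\alpha:P\to Q_d\times C$ be the projective bundle of lines in $\cS$, and put $z:=c_1(\oo_P(1))$. We have $c(z)=0$ on $P$ and $b(v)=0$ on $\cH$, and
\begin{equation}\label{push}
\alpha_*G(z)=\Res\frac Gc,\qquad\beta_*G(v)=(-1)^{r-1}\Res\frac Gb.
\end{equation}
Indeed, by Euclidean division it suffices to check these formulas on $1,w,\ldots,w^{r-1}$.

Let $\Delta\subset\cH\times C$ be the graph of $x$. The kernel of the surjection $\cT\to\cN\otimes\oo_\Delta$ defines a morphism $\cH\to Q_d$. Omitting pull-backs, we thus have an exact sequence on $\cH\times C$:
\begin{equation}\label{seq}
0\to\cS\to\cT\to\cN\otimes\oo_\Delta\to0.
\end{equation}
The kernel of $\cS|_\Delta\to\cT|_\Delta$ is a line subbundle isomorphic to $\cN\otimes x^*\omega_C$. It defines a morphism $\iota:\cH\to P$ such that
$$
\iota^*z=v+t.
$$

\begin{lem}\label{zero}
The morphism $\iota$ is injective. Its image is the zero set of the section of $E\otimes\oo_P(1)$ given by $\oo_P(-1)\to\cS\to E$.
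\end{lem}
\begin{proof}
The sheaves $T$ with $S\subset T\subset S(x)$ and $T/S$ of length one correspond bijectively to the lines $\ell$ in the fiber $S_x$. Namely, $T$ is generated near $x$ by $S$ and $\sigma/u$, where $\sigma$ is a local section of $S$ spanning $\ell$ at $x$ and $u$ is a local parameter; conversely, $\ell=\ker(S_x\to T_x)$. One has $T\subset E$ if and only if $\sigma$ vanishes at $x$ as a section of $E$.
\end{proof}

We now express classes coming from $Q_d$ in terms of classes coming from $Q_{d-1}$. In the next statement, $\dot c$ and $\dot b$ are formed on $Q_d\times C$ and $Q_{d-1}\times C$, and then pulled back.

\begin{lem}\label{compare}
The following equalities hold in $H^*(\cH)$:
\begin{itemize}
\item[(i)] $\iota^*\big(c'(z)\big)=b'(v)+\frac t2\,b''(v)$;
\item[(ii)] $\iota^*\big(\dot c(z)\big)=\dot b(v)-\frac t2\,b'(v)$;
\item[(iii)] $\iota^*(\lambda+z-B\eta)=\mu$, where $B:=A+1-g$.
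\end{itemize}
\end{lem}
\begin{proof}
By \eqref{seq} we have $[\cS]+[\cN]=[\cT]+[\cN(-\Delta)]$ on $\cH\times C$. Hence
\begin{equation}\label{whitney}
(w-v)\,c(w)=(w-v-\Delta)\,b(w)\quad\text{in }H^*(\cH\times C)[w].
\end{equation}
The diagonal of $C\times C$ has class $\eta_1+\eta_2+\delta$, where $\delta\in H^1(C)\otimes H^1(C)$ restricts to $-2g\eta$ on the diagonal. The operator $N$, taken with respect to the second factor, sends this class to $\eta_2+\delta/2$. Identifying $\Delta$ with $\cH$, we get
$$
\Delta|_\Delta=t,\qquad (N\Delta)|_\Delta=(1-g)\eta=\frac t2.
$$
Note also that $Nv=0$ on $\cH\times C$, since $v$ comes from the first factor. Restricting to $\Delta$ both \eqref{whitney} and its image under $N$, we obtain the following identities in $H^*(\cH)[w]$:
\begin{align*}
(w-v)\,c(w)&=(w-v-t)\,b(w),\\
(w-v)\,\dot c(w)&=(w-v-t)\,\dot b(w)-\tfrac t2\,b(w).
\end{align*}
As $b(v)=0$, we may write $b(w)=(w-v)a(w)$, so that $a(v)=b'(v)$ and $2a'(v)=b''(v)$. By \eqref{N} we have $t\,\dot b=0$. The monic polynomial $w-v$ is not a zero divisor, and cancelling it gives
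$$
c(w)=(w-v-t)\,a(w),\qquad\dot c(w)=\dot b(w)-\tfrac t2\,a(w).
$$
Since $t^2=0$, the first equality yields $c'(v+t)=a(v+t)=a(v)+t\,a'(v)$, which is (i). Evaluating the second one at $v+t$, and using $t^2=0$ and $t\,\dot b=0$, we get (ii).

Finally, \eqref{whitney} gives $p_1-q_1=\Delta$ and $p_2-q_2=2v\Delta+\Delta^2$ on $\cH\times C$. Therefore
$$
\iota^*\lambda-\mu=A\eta-v-\frac t2=B\eta-(v+t),
$$
and this is (iii).
\end{proof}

\section{The excess dimension}\label{excess}
This section is devoted to Theorem \ref{key}. We keep the notation of Section \ref{hecke}. The top Chern class of $E\otimes\oo_P(1)$ is $\varepsilon(z)$, where
$$
\varepsilon(w):=w^n+e\,\eta\,w^{n-1}.
$$
For an integer $k\geq0$, consider the following polynomials with coefficients in $H^*(Q_d\times C)$:
\begin{align*}
F&:=(\lambda+w-B\eta)^k,\\
H&:=\big((w-e\eta)F-w\dot F\big)\,c'+\big((n+1)F+wF'\big)\,\dot c.
\end{align*}
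We push the class $H(z)\in H^{2(k+r)}(P)$ forward to each of the two Quot schemes.

\begin{prop}\label{up}
In $H^*(Q_d)$ one has $\pi_*\alpha_*\big(\varepsilon(z)H(z)\big)=0$.
\end{prop}
\begin{proof}
Set $\Phi:=w\,\varepsilon F$. Since $w\dot\varepsilon=e\eta w^n=e\eta\,\varepsilon$, we have
$$
\Phi-\dot\Phi=\varepsilon\cdot\big((w-e\eta)F-w\dot F\big).
$$
Since $\eta\,\dot c=0$, we also have
$$
\Phi'\dot c=(w^{n+1}F)'\,\dot c=\varepsilon\cdot\big((n+1)F+wF'\big)\,\dot c.
$$
Thus $\varepsilon H=(\Phi-\dot\Phi)c'+\Phi'\dot c$, and the statement follows from \eqref{parts} and \eqref{push}.
\end{proof}

\begin{prop}\label{down}
In $H^*(Q_{d-1})$ one has
$$
\pi_*\beta_*\iota^*H(z)=(-1)^{r-1}\big(k-\rho(d-1)\big)\,\mu^k.
$$
\end{prop}
\begin{proof}
By Lemma \ref{compare}(iii), the classes $F(z)$, $F'(z)$ and $\dot F(z)$ pull back to $\mu^k$, $k\mu^{k-1}$ and $-kB\eta\mu^{k-1}$, respectively; the last two are zero if $k=0$. By Lemma \ref{compare}(i)-(ii), we get
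$$
\iota^*H(z)=\mu^kX(v)+k\mu^{k-1}Y(v),
$$
where
\begin{align*}
X&:=(w+t-e\eta)\big(b'+\tfrac t2b''\big)+(n+1)\big(\dot b-\tfrac t2b'\big),\\
Y&:=B\eta\,(w+t)\big(b'+\tfrac t2b''\big)+(w+t)\big(\dot b-\tfrac t2b'\big).
\end{align*}
Using $\eta^2=0$, $\eta\,\dot b=0$ and $t/2=(1-g)\eta$, these become
\begin{align*}
X&=wb'+(n+1)\dot b+(1-g)\eta\,wb''+\big((n-1)(g-1)-e\big)\eta\,b',\\
Y&=A\eta\,wb'+w\dot b.
\end{align*}
We now apply \eqref{res} to $\cT$. By \eqref{N} we have $\pi_*Nq_1=\pi_*q_1=d-1$, and so
\begin{align*}
\pi_*\Res\frac Xb&=-n(d-1)-r(r-1)(g-1)+r(n-1)(g-1)-re\\
&=-\rho(d-1).
\end{align*}
In the same way,
$$
\pi_*\Res\frac Yb=\pi_*\Big(A\eta q_1-\frac{Nq_2}2\Big)=\mu.
$$
We conclude by \eqref{push} and the projection formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Since $Z$ contains a non-saturated subsheaf, we have $d>d_0$. The variety $P_Z:=\alpha^{-1}(Z\times C)$ is irreducible of dimension $m+r$. Let $\Gamma\subset P_Z$ be the zero set of the section of $E\otimes\oo_P(1)$ in Lemma \ref{zero}. By hypothesis $\Gamma$ is non-empty, and all its components have dimension at least $m+r-n$. As $\Gamma\subset\iota(\cH)$, we obtain
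$$
m+r-n\leq\dim\Gamma\leq\dim\cH=\dim Q_{d-1}+r.
$$
This is the first assertion.

Now assume $\dim Q_{d-1}=m-n$, and set $k:=m-n$. Then $\Gamma$ has pure codimension $n$ in $P_Z$, and each of its components has the same dimension as $\cH$. The irreducible components of $\cH$ are the varieties $\beta^{-1}(Z'\times C)$, with $Z'$ a component of $Q_{d-1}$. Hence the components of $\Gamma$ have the form $\iota(\cH_i)$, where $\cH_i=\beta^{-1}(Z_i\times C)$ and $Z_1,\ldots,Z_l$ are $k$-dimensional components of $Q_{d-1}$, with $l\geq1$.

When the zero locus of a section of a vector bundle on a variety has the expected codimension, the top Chern class is represented by a positive cycle whose support is the whole zero locus \cite[Prop. 14.1]{Fu}. Since $\iota$ is injective, there are integers $\nu_i>0$ such that
$$
\varepsilon(z)\cap[P_Z]=\sum_{i=1}^l\nu_i\,\iota_*[\cH_i].
$$
We evaluate $H(z)$ on both sides. Propositions \ref{up} and \ref{down} give
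\begin{align*}
0=\int_{P_Z}\varepsilon(z)H(z)&=\sum_{i=1}^l\nu_i\int_{\cH_i}\iota^*H(z)\\
&=(-1)^{r-1}\big(k-\rho(d-1)\big)\sum_{i=1}^l\nu_i\int_{Z_i}\mu^k.
\end{align*}
The last sum is positive, because $\mu$ is ample by Remark \ref{ample}. Therefore $k=\rho(d-1)$, that is, $m=\rho(d)$.
\end{proof}

\section{Applications in rank $2$}\label{rank2}
We translate Theorem \ref{two} into three statements on line bundles and divisors. The first one is a twisted Brill-Noether theorem with no generality assumption.

\begin{cor}
Let $E$, $s$ and $\epsilon$ be as in Theorem \ref{two}, and assume that $E$ is not of the form $M\oplus M$. Then, for all $j\geq0$,
$$
\dim W_{d_0+j}(E)=\min\big\{g,\ \max\{j+\epsilon,\ s+2j+1-g\}\big\}.
$$
\end{cor}
\begin{proof}
Put $d=d_0+j$. The locus $W_d(E)$ is the image of $Q_d$ in $\Pic^d(C)$, so Theorem \ref{two} gives the upper bound. It is a non-empty determinantal locus, of codimension at most $\max\{0,1-\chi(E\otimes A)\}$ for $A\in\Pic^d(C)$. Since $g-1+\chi(E\otimes A)=\rho(d)$, its dimension is at least $\min\{g,\rho(d)\}$.

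If $A\in W_{d_0}(E)$, every non-zero section of $E\otimes A$ is nowhere vanishing. Two independent sections would then trivialize $E\otimes A$, contrary to our assumption. Thus $Q_{d_0}\to W_{d_0}(E)$ is bijective and $\dim W_{d_0}(E)=\epsilon$. Now $W_d(E)$ contains $W_{d_0}(E)+W_j(C)$. This sum has dimension $\min\{g,j+\epsilon\}$, because for $j<g$ the variety $W_j(C)$ is irreducible of dimension $j$ and is preserved by no non-zero translation.
\end{proof}

Next, let $f:X\to C$ be any double cover of smooth irreducible curves, and let $p:=g(X)-g$ be the dimension of its Prym variety. For $M\in\Pic(X)$, let $F_k(M)\subset X_k$ be the set of effective divisors $D$ of degree $k$ such that $\oo_X(D)\in M\otimes f^*\Pic(C)$. These sets are the fibers of the Abel-Prym maps $X_k\to\Pic^k(X)/f^*\Pic^0(C)$.

\begin{cor}
Let $k_0$ be the least integer with $F_{k_0}(M)\neq\emptyset$. Then $\epsilon:=\dim F_{k_0}(M)$ is $0$ or $1$ and, for all $j\geq0$,
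$$
\dim F_{k_0+2j}(M)=\max\{j+\epsilon,\ k_0+2j-p\}.
$$
\end{cor}
\begin{proof}
Take $E=f_*M$ and $k=\deg M+2d$. A point of $Q_d$ consists of a line bundle $A\in\Pic^d(C)$ and a point of $\PP H^0(E\otimes A)=|M\otimes f^*A|$. The resulting morphism $Q_d\to F_k(M)$ is surjective, and it is finite because $f^*$ has finite kernel. Moreover,
$$\rho(d)=g-1+\chi(M\otimes f^*A)=k-p.$$
The statement now follows from Theorem \ref{two}.
\end{proof}

Finally, let $C\subset\PP^h$ be embedded by a complete linear system $|L|$ with $\deg L\geq2g+1$, so that $h=\deg L-g$. For a point $\xi\in\PP^h$, let $\Sigma_j(\xi)\subset C_j$ be the set of divisors whose linear span contains $\xi$. Let $j_0$ be the least integer such that $\Sigma_{j_0}(\xi)\neq\emptyset$. We use the dictionary between secant spaces and line subbundles of Lange and Narasimhan \cite{LN}.

\begin{cor}
Let $\xi\in\PP^h$ be any point, and let $j_0\leq j\leq h-g+1$. Then $\epsilon:=\dim\Sigma_{j_0}(\xi)$ is $0$ or $1$, and
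$$
\dim\Sigma_j(\xi)=\max\{j-j_0+\epsilon,\ 2j-1-h\}.
$$
\end{cor}
\begin{proof}
By Serre duality, $\xi$ defines a non-split extension
$$
0\to\omega_C\to E\to L\to0.
$$
For $i\leq h-g+1$, a line bundle of degree $\deg L-i\geq2g-1$ has no non-zero map to $\omega_C$. A rank one subsheaf of $E$ of this degree therefore maps isomorphically onto $L(-D)$ for some $D\in C_i$. Conversely, the inclusion $L(-D)\subset L$ lifts to $E$ if and only if $\xi$ annihilates $H^0(L(-D))$, and the lifting is then unique. So there is a bijective morphism $Q_{i-\deg L}\to\Sigma_i(\xi)$ for all such $i$. In particular $d_0=j_0-\deg L$. Since $\rho(j-\deg L)=2j-1-h$, the statement follows from Theorem \ref{two}.
\end{proof}

\end{document}
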